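# Persistence of tidal heating in EMRIs around a compact object with a reflective boundary

Claude

*Autonomous unpublished manuscript*

## Abstract

We study extreme mass-ratio inspirals into a compact object with a reflective near-horizon boundary, without assuming that the trapped radiation is stationary. We derive an equation of motion that includes the delayed back-reaction of this radiation. For this equation we prove that any causal, non-amplifying boundary reproduces the secular effect of the *full* horizon flux, up to a fraction of order $|\eta|/(\tau\sqrt{\dot\omega})$ when this number is small. Here $\eta$ is the ratio of horizon flux to total flux, $\tau$ is the round-trip time and $\dot\omega$ is the chirp rate. We also obtain the oscillating and non-oscillating phase corrections in closed forms that stay finite at perfect reflection. For a typical non-spinning perfect mirror, about 1% of the tidal heating is lost, whereas stationary fluxes predict the loss of nearly all of it.

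## I. Introduction

Gravitational waves (GWs) offer a way to test whether massive dark objects have event horizons. A common way to pose the question is to keep the Kerr exterior and replace the horizon of the black hole (BH) with a surface of reflection amplitude $R_{\rm b}$ [1]. Waves then bounce between this surface and the angular momentum barrier, which produces echoes after a merger [2].

Extreme mass-ratio inspirals (EMRIs) are sensitive to such a surface through their accumulated phase, and two descriptions are in use. The first multiplies the horizon flux, or tidal heating, by $1-|R_{\rm b}|^2$ [3]. It has been extended to eccentric and inclined orbits [4,5] and underlies a recent Bayesian forecast for LISA [6].

The second solves the perturbation equation with the reflective boundary for a fixed orbit, and uses the resulting flux to drive an adiabatic inspiral [7–10]. Sago and Tanaka [8] found that this flux oscillates around the BH value with vanishing frequency average. They estimated two corrections to the phase: an oscillating one, linear in the modulation, and a non-oscillating one, quadratic in it. The latter estimate diverges as the round trip becomes lossless. For a non-spinning perfect mirror, Refs. [7,9] found the narrow resonances unimportant, which leaves the inspiral without tidal heating.

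Both descriptions assume a stationary field. References [3,9] argue that trapping matters only if one round trip lasts as long as the inspiral. Cardoso and Duque [11] showed instead that the cavity needs very many round trips to fill, and suggested that the object may then absorb like a BH. They left the back-reaction of the stored radiation as an open problem. Fransen *et al.* [12] computed the energy deposited in a single mode, but neglected back-reaction during the crossing and deferred the EMRI case.

In this paper we include that back-reaction for quasi-circular equatorial orbits. We bound the departure from the BH inspiral non-perturbatively, for arbitrary frequency dependence of $R_{\rm b}$. We then replace both estimates of Ref. [8] with explicit formulas that extend to perfect reflection.

Several ingredients have precedents elsewhere. For stellar tides it is known that the energy transferred in a fast resonance crossing is independent of damping [13]. It is also known that the frequency-averaged torque equals the traveling-wave torque [14], and that slow evolution is controlled by the mean inverse torque [15]. Causality and passivity have recently been used to bound Love numbers [16].

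Section II derives the energy loss rate with memory and a sum rule. Section III gives the bound and the phase corrections, and Sec. IV discusses their consequences. The bound is proved in the Appendix. We use $G=c=1$, and write $M$ and $a$ for the central mass and Kerr parameter, and $q$ for the mass ratio.

## II. Energy loss rate with memory

As in Ref. [8], we keep the reflection of the $(l,m)=(2,\pm2)$ modes. Let $\Phi$ be twice the orbital phase and $\omega=\dot\Phi$. Let $F$ be the total flux in the BH case, horizon included, and let $\alpha$ be the corresponding value of $\dot\omega$.

Consider first a fixed orbit. We normalize the amplitudes emitted in the BH case so that $F^{(\infty)}=|s_\infty|^2$ and $F^{(H)}=\sigma|s_H|^2$, with $\sigma=-1$ in the superradiant band and $\sigma=1$ otherwise. Suppose that a wave of amplitude $b$ comes up from the boundary. Then $s_\infty+\mathcal T b$ escapes and $s_H+\hat{\mathcal R}b$ goes down, where the barrier coefficients satisfy $|\mathcal T|^2=\sigma(1-|\hat{\mathcal R}|^2)$. The energy loss rate changes by

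$$
\begin{aligned}
\delta F&=|s_\infty+\mathcal Tb|^2+\sigma\left(|s_H+\hat{\mathcal R}b|^2-|b|^2\right)-F^{(\infty)}-F^{(H)}\\
&=2\,{\rm Re}\left[(s_\infty^*\mathcal T+\sigma s_H^*\hat{\mathcal R})\,b\right].
\end{aligned}\tag{1}
$$

The terms quadratic in $b$ cancel. Equation (1) is the work exchanged between the particle and the source-free wave $b$, whatever the origin of that wave.

The boundary condition $b=R_{\rm b}(s_H+\hat{\mathcal R}b)$ gives $b=R_{\rm b}s_H/(1-z)$, where $z=\hat{\mathcal R}R_{\rm b}$ is the round-trip factor. Therefore

$$
\frac{\delta F}{F}={\rm Re}\,[\gamma(Y-1)],\qquad Y=\frac{1+z}{1-z},\tag{2}
$$

with

$$
\gamma=\eta+\frac{s_\infty^*\mathcal Ts_H}{\hat{\mathcal R}F},\qquad \eta=\frac{F^{(H)}}{F}.\tag{3}
$$

The two terms of $\gamma$ give the corrections called $\delta F^{HH}$ and $\delta F^{\infty H}$ in Ref. [8]. The second is smaller by a factor of about $|\mathcal T|/\sqrt{|\eta|}$, so $\gamma\simeq\eta$ during the inspiral.

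Now let the orbit evolve. The emission of $s_H$ and the action of $b$ on the particle take about an orbital time, whereas storage in the cavity can last far longer. We therefore treat the first two processes as instantaneous and keep the storage exactly, by applying the linear filter $z/(1-z)$ to the whole history of $s_H\propto e^{-i\Phi}$. By axisymmetry the torque is proportional to $e^{i\Phi(t)}b(t)$, and Eq. (1) fixes its coefficient. Angular momentum balance then gives

$$
\ddot\Phi=\alpha\left\{1+{\rm Re}\left[\gamma\,u^*\,(Y-1)u\right]\right\},\qquad u=e^{-i\Phi}.\tag{4}
$$

Here $Y$ is the operator that multiplies each Fourier component $e^{-i\omega't}$ by $Y(\omega')$. For constant frequency, Eq. (4) reduces to Eq. (2).

Besides the post-adiabatic terms shared with the BH case, Eq. (4) omits two effects.

1. The smooth coefficients in Eq. (3) are evaluated at the current frequency rather than at the frequency of the stored wave. A detuned wave exerts an oscillating torque, and net exchange occurs only for detunings up to about $\sqrt\alpha$. The relative error is thus $\sqrt\alpha/\omega=O(q^{1/2})$.
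2. An interaction Hamiltonian $H_1$ shifts the frequency at fixed angular momentum $L_z$ by about $H_1/L_z$. Its torque shifts the frequency by about $\omega H_1/(L_z\sqrt\alpha)$ in the exchange time $\alpha^{-1/2}$. The ratio is again $\sqrt\alpha/\omega$.

At first order in the reflected wave, both effects carry factors $e^{i[\Phi(t)-\Phi(t-s)]}$, with $s$ at least one round trip. These have no stationary point on a chirp, so they produce no secular drift at that order. As usual, we exclude the transition to plunge.

We assume only that a round trip takes at least a time $\tau$ and does not amplify. That is, $z(\omega)$ is analytic for ${\rm Im}\,\omega>0$ and

$$
|z(\omega)|\le\rho\,e^{-\tau\,{\rm Im}\,\omega},\qquad \rho\le1.\tag{5}
$$

For a surface at tortoise coordinate $r_{\rm b}^*$, we have $\tau\simeq2|r^*_{\rm b}|$. The condition $\rho\le1$ excludes the ergoregion instability.

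For $\gamma=\eta$, Eq. (2) replaces $F^{(H)}$ with $F^{(H)}W$, where $W={\rm Re}\,Y\ge0$. The average of $W$ is fixed by Eq. (5). For any frequency interval $I$ there are integrable functions $S_-\le\mathbf 1_I\le S_+$ with Fourier transforms supported in $[-\tau,\tau]$ and $\int S_\pm=|I|\pm2\pi/\tau$. These are the Beurling–Selberg functions [17].

For $\rho<1$, the function $e^{-i\omega\tau}(Y-1)$ is bounded and analytic in the upper half plane, so closing the contour gives $\int S_\pm(Y-1)\,d\omega=0$. Since $\int S_-W\le\int_IW\le\int S_+W$, we obtain

$$
\left|\int_I(W-1)\,d\omega\right|\le\frac{2\pi}{\tau}.\tag{6}
$$

This extends the vanishing average of Ref. [8] to every interval and every causal frequency dependence. The constant is optimal: for $z=\rho e^{i\omega\tau}$ and $\rho\to1$, $W$ tends to a comb of delta functions of weight $2\pi/\tau$.

## III. Results

### Bound for an arbitrary boundary

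Equation (6) does not by itself control the phase, because the orbit may hurry through the peaks of $W$ or stall at them. We measure the net effect by

$$
\Delta t(t)=\int_0^t\left(\frac{\ddot\Phi}{\alpha}-1\right)dt'.\tag{7}
$$

This is the time by which the orbit leads a BH inspiral covering the same frequencies. The prescription of Ref. [3] gives $\Delta t=-|R_{\rm b}|^2\int\eta\,dt$.

We regard $\alpha$ and $\gamma$ as slowly varying functions of time on $0\le t\le T$, and start with an empty cavity, $u=0$ for $t<0$. Put $\ell=2-\ln(1-\rho)$. Slow variation means that, for some constants $\alpha_0$, $\varepsilon$ and $K$,

$$
\begin{gathered}
\alpha_0\le\alpha\le K\alpha_0,\qquad T|\dot\alpha|\le K\alpha_0,\\
|{\rm Re}\,\gamma|+\ell\,|{\rm Im}\,\gamma|\le\varepsilon,\qquad
T\left(|{\rm Re}\,\dot\gamma|+\ell\,|{\rm Im}\,\dot\gamma|\right)\le K\varepsilon .
\end{gathered}\tag{8}
$$

For real $\gamma$ the terms containing $\ell$ are absent, and $\rho=1$ is allowed.

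**Theorem.** *Assume Eqs. (5) and (8), with $\alpha_0\tau^2\le1\le\alpha_0\tau T$, and define*

$$
\Lambda=\varepsilon\left[\frac{1}{\tau\sqrt{\alpha_0}}+\ln\left(2+\frac T\tau\right)\right].\tag{9}
$$

*There are constants $c,C>0$, depending only on $K$, such that for $\Lambda\le c$ the solution of Eq. (4) satisfies*

$$
|\Delta t(t)|\le C\Lambda\left(\alpha_0^{-1/2}+\varepsilon t\right),\qquad 0\le t\le T.\tag{10}
$$

The condition $\alpha_0\tau^2\le1$ can always be met, since Eq. (5) remains true when $\tau$ is lowered. In practice $\varepsilon\sim|\eta|$. The first term in Eq. (10) does not accumulate, and the second is a fraction $O(\Lambda)$ of the effect of removing the horizon flux. Hence, for small $\Lambda$, no choice of $R_{\rm b}(\omega)$ can switch off tidal heating over a band much wider than $1/\tau$.

### Phase corrections

For explicit formulas we freeze $\alpha$ and $\gamma$ locally and take $z=\rho e^{i\omega\tau}$, as in Ref. [8]. A constant phase in $z$ only shifts the origin of $\omega$. Equation (4) becomes

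$$
\ddot\Phi=\alpha\Big\{1+2\,{\rm Re}\sum_{n\ge1}\gamma\rho^n e^{i[\Phi(t)-\Phi(t-n\tau)]}\Big\}.\tag{11}
$$

The importance of memory is measured by

$$
\kappa=\alpha\tau^2 .\tag{12}
$$

We look for a steady chirp $\Phi=\bar\alpha t^2/2+\delta(\theta)$. Here $\theta=\bar\alpha\tau t$, the function $\delta$ has period $2\pi$, and $\bar\alpha=\alpha(1-\mathcal D)$ is the mean chirp rate. With $\bar\kappa=\bar\alpha\tau^2$,

$$
\Phi(t)-\Phi(t-n\tau)=n\theta-\tfrac12\bar\kappa n^2+\delta(\theta)-\delta(\theta-n\bar\kappa).\tag{13}
$$

At first order in $\gamma$, Eq. (11) gives $\mathcal D=0$ and

$$
\delta_1(\theta)=-\frac2\kappa\,{\rm Re}\sum_{n\ge1}\frac{\gamma\rho^n}{n^2}\,e^{in\theta-i\kappa n^2/2}.\tag{14}
$$

At second order, its average over $\theta$ reads

$$
-\mathcal D=2\,{\rm Re}\sum_{n\ge1}i\gamma\rho^ne^{-i\kappa n^2/2}
\left\langle e^{in\theta}\,[\delta_1(\theta)-\delta_1(\theta-n\kappa)]\right\rangle .\tag{15}
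$$

By Eq. (14), the average on the right equals $-\gamma^*\rho^ne^{i\kappa n^2/2}(1-e^{i\kappa n^2})/(\kappa n^2)$. Hence

$$
\boxed{\;\mathcal D=2|\gamma|^2\sum_{n\ge1}\rho^{2n}\,\frac{\sin\kappa n^2}{\kappa n^2}\;}\tag{16}
$$

For $\sqrt\kappa\ll1-\rho$ this becomes $2|\gamma|^2\rho^2/(1-\rho^2)$, which is the dependence found in Ref. [8]. The divergence at $\rho\to1$ is now absent, because echoes older than about $\kappa^{-1/2}$ round trips have lost coherence with the orbit.

At $\rho=1$ the sum is Riemann's function $\sum n^{-2}\sin\kappa n^2$, divided by $\kappa$. For small $\kappa$ it becomes an integral, and $\int_0^\infty y^{-2}\sin y^2\,dy=\sqrt{\pi/2}$ gives

$$
\mathcal D\simeq|\gamma|^2\sqrt{\frac{2\pi}{\kappa}}\qquad(1-\rho\ll\sqrt\kappa\ll1).\tag{17}
$$

To obtain the waveform, write the Fourier transform of the directly emitted wave as $\tilde h=\tilde h_{\rm BH}\exp[i(\Psi_{\rm sec}+\Psi_{\rm osc})]$. In the Gaussian integral $\int e^{i\omega t-i\Phi}dt$, a harmonic $e^{ik\theta}$ of $e^{-i\delta}$ produces the factor $e^{ik\omega\tau+i\kappa k^2/2}$. Linearizing $\ln\tilde h$ in $\delta_1$, we find

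$$
\boxed{\;\frac{d^2\Psi_{\rm sec}}{d\omega^2}=\frac{\mathcal D}{\alpha},\qquad
\Psi_{\rm osc}=\frac1\kappa\sum_{n\ge1}\frac{\gamma z^n+(\gamma z^n)^*e^{i\kappa n^2}}{n^2}\;}\tag{18}
$$

The imaginary part of $\Psi_{\rm osc}$ is an amplitude modulation. Radiation leaking from the cavity multiplies $\tilde h$ by the linear filter $1+\mathcal TR_{\rm b}s_H/[s_\infty(1-z)]$.

For small $\kappa$, Eq. (18) gives $\Psi_{\rm osc}\simeq(2/\kappa)\,{\rm Re}[\gamma\,{\rm Li}_2(z)]$. For a perfect mirror with $\gamma=\eta$, this is

$$
\Psi_{\rm osc}\simeq\frac{\eta}{2\kappa}\left[(\theta-\pi)^2-\frac{\pi^2}3\right],\qquad \theta=\omega\tau \bmod 2\pi .\tag{19}
$$

The curvature of these parabolic arcs is that of an inspiral without horizon flux. At each resonance there is a kink, where the cavity takes up the energy $2\pi F^{(H)}/(\alpha\tau)$. This is what a horizon would have absorbed since the previous resonance.

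### Beyond second order

Two limits of Eq. (11) show where the expansion ends and what replaces it. We set $\gamma=\eta$ in both.

The first is the adiabatic limit, $\kappa\to0$ at fixed $\rho$ and $\eta$. Then $\dot\omega=\alpha(1-\eta+\eta W)$, with $W=(1-\rho^2)/|1-\rho e^{i\theta}|^2$. We can write

$$
\frac{\alpha}{\dot\omega}=\frac1{1-\eta}\left[1-\frac{\eta(1-\rho^2)}{X(\theta)}\right],\qquad
X=(1-\eta)|1-\rho e^{i\theta}|^2+\eta(1-\rho^2).
$$

The function $X$ is linear in $\cos\theta$, with extreme values $X_\pm=(1\pm\rho)[1\pm\rho(1-2\eta)]$. Using $\langle1/X\rangle=(X_+X_-)^{-1/2}$, we obtain, to all orders in $\eta$,

$$
\frac{1}{1-\mathcal D}=\frac1{1-\eta}\left[1-\eta\sqrt{\frac{1-\rho^2}{1-\rho^2(1-2\eta)^2}}\right].\tag{20}
$$

The expansion parameter is $\eta/(1-\rho)$, and the second-order term agrees with Eq. (16). For $0<1-\rho\ll\eta$ we get $\mathcal D\simeq\eta$, the complete loss of tidal heating predicted by stationary fluxes. For $\eta<0$ the orbit stalls, or floats, when $\rho(1-2\eta)\ge1$.

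The second limit is $\kappa\to0$ at fixed

$$
\lambda=\frac{\eta}{\sqrt\kappa},\qquad g=\frac{1-\rho}{\sqrt\kappa}.\tag{21}
$$

Near a resonance $\omega_j$, put $x=\sqrt\alpha\,t$ and $\psi=\Phi-\omega_jt$. The sum in Eq. (11) becomes $\lambda w$, where $w=\int_0^\infty e^{-gy+i[\psi(x)-\psi(x-y)]}dy$. Thus

$$
\psi''=1+2\lambda\,{\rm Re}\,w,\qquad w'=1+(i\psi'-g)w .\tag{22}
$$

Here $\eta$ enters only through $\lambda$. The two limits together identify $|\eta|/(1-\rho+\sqrt\kappa)$ as the relative size of the terms omitted from Eqs. (16) and (18). This is an asymptotic estimate, unlike the bound (10).

For $g=0$, Eq. (22) integrates to $\psi'=x+\lambda|w|^2$. Each resonance therefore raises $\omega$ by $\eta|w(\infty)|^2/\tau$, whereas a horizon contributes $2\pi\eta/\tau$ per period. The surviving fraction of tidal heating is $\mathcal H=|w(\infty)|^2/2\pi=1-\mathcal D/\eta$.

For small $\lambda$, Eq. (17) gives $\mathcal H$. For $\lambda\gg1$ we use the adiabatic-invariant argument of Henrard and Lemaître [18]. The amplitude follows the fixed point $w=i/\psi'$ until that point disappears, at $|w|=w_c=(2\lambda)^{-1/3}$. The phase-space orbit through it is a cardioid of area $6\pi w_c^2$. This area is conserved afterwards, so $|w(\infty)|^2=6w_c^2$. In summary,

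$$
\mathcal H\simeq\begin{cases}1-\sqrt{2\pi}\,\lambda, & |\lambda|\ll1,\\[3pt] (3/\pi)(2\lambda)^{-2/3}, & \lambda\gg1.\end{cases}\tag{23}
$$

For $\lambda<0$, the equation for $\sqrt{|\lambda|}\,w$ is the standard autoresonance equation with drive $\sqrt{|\lambda|}$. Its published capture threshold is $0.41$ [19]. A nearly lossless superradiant cavity therefore makes the orbit float only if $|\lambda|\gtrsim0.17$. These strong-coupling cases indicate that the theorem's requirement of small $\Lambda$ cannot be dropped.

## IV. Discussion

The fraction of tidal heating that is lost depends on which of $1-\rho$, $\sqrt\kappa$ and $\eta$ dominates. For $\eta>0$ and $\kappa\ll1$:

| Dominant scale | Lost fraction $\mathcal D/\eta$ | Description |
|---|---|---|
| $1-\rho$ | $2\eta\rho^2/(1-\rho^2)$ | regime of Ref. [8] |
| $\sqrt\kappa$ | $\eta\sqrt{2\pi/\kappa}$ | non-stationary cavity |
| $\eta$ | $\simeq1$ | no horizon flux, as in Ref. [3] |

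Stationary calculations set $\kappa=0$ and miss the middle row. A cavity mimics a horizon once $\tau\gg|\eta|/\sqrt\alpha$ and several resonances are crossed. This is a far weaker requirement than the condition $\tau\gtrsim\omega/\alpha$ of Refs. [3,9].

To place a typical source, we use leading post-Newtonian expressions [20], with $v=(M\omega/2)^{1/3}$. For $a=0$,

$$
\kappa\simeq\frac{192}5\,q\,v^{11}\left(\frac\tau M\right)^2,\qquad \eta\simeq v^8.\tag{24}
$$

A perfect mirror loses energy only through the barrier, so $1-\rho^2\simeq(256/225)(M\omega)^6$ [11]. For $q=10^{-5}$, $\tau=1000M$ and $v=0.35$, these formulas give

$$
1-\rho\simeq2\times10^{-7},\qquad \eta\simeq2\times10^{-4},\qquad \sqrt\kappa\simeq0.06 .
$$

This source lies well inside the middle row. The stationary result (20) would remove 98% of its tidal heating, whereas Eq. (17) removes 0.9%. Reaching $\lambda=1$ would require $q\sim10^{-10}$.

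Five resonances take roughly a year for $M=10^6M_\odot$. Over that interval, with frozen coefficients, the non-oscillating dephasing $\mathcal D(10\pi)^2/2\kappa$ is about $0.3$ rad rather than $30$ rad. The oscillating part (19) has a peak-to-peak size $\pi^2\eta/2\kappa\simeq0.3$ rad.

For weak reflection, Eq. (16) with $\kappa\ll1$ gives a secular effect smaller than that of the $1-|R_{\rm b}|^2$ prescription by a factor of about $2|\eta|$, as Ref. [8] already implies. The theorem shows that the suppression persists up to perfect reflection and for any causal frequency dependence. For the orbits considered here, a bound on a rescaled horizon flux should therefore not be read as a bound on the reflectivity of a long cavity. The prescription is not tested by our argument when the signal spans less than one resonance spacing.

The useful signature is the oscillating part. It is linear in $R_{\rm b}$ for weak reflection, so the sensitivity found in that regime in Refs. [8–10] is unaffected when $\kappa\ll1$. Equation (18) supplies a template for it up to perfect reflection.

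Our results have three limitations. Equation (4) is a leading-order description of a linear, time-independent boundary, and the theorem concerns that equation. We have not evaluated the constants $c$ and $C$, so the numbers above rest on the perturbative formulas. Finally, although Eq. (6) holds for each mode of an eccentric or inclined orbit, the coupled evolution of such orbits remains to be treated.

## Appendix: Proof of the bound

Set $\tau=1$, $\kappa=\alpha_0$ and $L=\kappa^{-1/2}+\ln(2+T)$, so that $\Lambda=\varepsilon L$. Extend $\alpha$ and $\gamma$ as constants outside $[0,T]$. The symbol $\lesssim$ hides constants that depend only on $K$. A *window* is a time interval of unit length.

By Eq. (5), the operator $Y-1$ delays by at least one unit. On a finite time interval it is a finite sum $2\sum z^n$ of operators bounded on $L^2$. On each successive window, Eq. (4) is therefore an ordinary differential equation with a known square-integrable coefficient. Its solution is unique and depends continuously on $z$, so it suffices to treat $\rho<1$.

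Define $A(\omega,t)=\int_0^tu(s)e^{i\omega s}ds$. Causality and Parseval's theorem give

$$
G(t):=\int_0^tu^*(Y-1)u\,ds=\frac1{2\pi}\int(Y-1)|A(\omega,t)|^2d\omega,\qquad
\Delta t={\rm Re}\int_0^t\gamma\,dG.\tag{A1}
$$

We will show that $|A|^2$ is close to a slowly varying function of $\omega$, so that the sum rule applies.

**1. Bounds on $Y$.** Equation (6) controls ${\rm Re}\,Y$. For the imaginary part we need, for every interval $I$ and every real $j$,

$$
\left|\int_I(Y-1)\,d\omega\right|\le4\ell,\qquad \int_j^{j+1}|Y|\,d\omega\lesssim\ell .\tag{A2}
$$

For the first bound, deform $I$ into two vertical rays, on which $|Y-1|\le2\rho e^{-y}/(1-\rho e^{-y})$ with $y={\rm Im}\,\omega$.

For the second we use Kolmogorov's argument for conjugate functions. Put $\nu=1-1/\ell$. Since $|Y|\le e^\ell$ and $|\arg Y|\le\pi/2$, we have $|Y|\le e|Y|^\nu\le e\ell\,{\rm Re}\,Y^\nu$. The function ${\rm Re}\,Y^\nu$ is positive, bounded and harmonic, and it is below an absolute constant at ${\rm Im}\,\omega=1$. Its Poisson representation at $j+i$ gives the claim.

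**2. The force on one window.** We prove by induction on $n$ that $|A(\omega,t)|\le B$ for all $\omega$ and all $t\le\min(n,T)$, with $B$ fixed in step 4. The case $n=0$ is trivial. Put $\beta=\varepsilon B$, which will be small.

Let $\Phi_0$ solve $\ddot\Phi_0=\alpha$ with the initial data of $\Phi$. Put $p=\dot\Phi-\dot\Phi_0$, with $\Phi-\Phi_0=0$ for $t<0$. On a window $J=(t_0,t_0+1)$ with $t_0\le n$, let $p_J$ be the mean of $p$, and let $N=\|p-p_J\|_{L^2(J)}$.

The function $\xi(s)=\int_{t_0}^s(p-p_J)$ vanishes at both ends of $J$ and satisfies $|\xi|\le N$. Integrating by parts and using Eq. (4),

$$
N^2=-\int_J\xi\dot p\,ds=-{\rm Re}\int_J\zeta^*(Y-1)u\,ds,\qquad \zeta=\xi\alpha\gamma^*u\,\mathbf 1_J .
$$

Because of the delay, on $J$ the operator $Y-1$ sees only $u_0=u\mathbf 1_{s<t_0}$. Both $u_0$ and $Y^\dagger u_0$ vanish on $J$, since $Y^\dagger$ is anticausal. Hence $(Y-1)u=(Y+Y^\dagger)u_0=2Wu_0$ there, and

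$$
N^2\le\frac B\pi\int W|\tilde\zeta|\,d\omega .\tag{A3}
$$

By Eq. (6), $W$ has mass at most $1+2\pi$ on each unit interval. After translating $J$ to the origin, we therefore have, for any $\omega_*$,

$$
\int W|\tilde\zeta|\lesssim\sum_{j\in\mathbb Z}\sup_{[j,j+1]}|\tilde\zeta|\le\int\left(|\tilde\zeta|+|\tilde\zeta'|\right)\lesssim\|\zeta e^{i\omega_*s}\|_{H^1}.
$$

The last step is the Cauchy–Schwarz inequality with weight $1+(\omega-\omega_*)^2$.

Choose $\omega_*=\dot\Phi_0(t_0)+p_J$. Then $\|\dot\Phi-\omega_*\|_{L^2(J)}\lesssim\kappa+N$, so the $H^1$ norm is $\lesssim\kappa\varepsilon N(1+N)$. Equation (A3) gives $N\lesssim\kappa\beta(1+N)$, and for small $\beta$,

$$
N\lesssim\kappa\beta .\tag{A4}
$$

**3. Separating the fast ripples.** Take a smooth function $\chi$ supported in $(0,1)$, with $\int\chi=1$ and $\int s\chi=0$. Define $\Phi_1=\Phi_0+\chi*(\Phi-\Phi_0)$ and $\Phi_2=\Phi-\Phi_1$. Then

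$$
\ddot\Phi_1-\alpha=\chi'*p,\qquad \Phi_2=k*p,\qquad \dot\Phi_2=p-\chi*p,
$$

where $k(s)=\int_s^1\chi$ on $(0,1)$ and $k=0$ elsewhere.

All three expressions are unchanged when a constant is added to $p$. By Eq. (A4), the means of $p$ on half-overlapping windows differ by $O(\kappa\beta)$. Up to time $n+1$, and on every window $J$ in that range, it follows that

$$
|\ddot\Phi_1-\alpha|\lesssim\kappa\beta,\qquad |\Phi_2|\lesssim\kappa\beta,\qquad \int_J|\dot\Phi_2|\,ds\lesssim\kappa\beta .\tag{A5}
$$

**4. The spectrum of the orbit.** Fix $t\le\min(n+1,T)$, and continue $\Phi_1$ outside $[0,t]$ with $\ddot\Phi_1=\alpha$. For small $\beta$, the phase $\psi(s)=\Phi_1(s)-\omega s$ has $\ddot\psi$ comparable to $\kappa$. It has a single stationary point $s_\omega$. Put

$$
\alpha_\omega=\alpha(s_\omega),\qquad I=[\dot\Phi_1(0),\dot\Phi_1(t)],\qquad d=\sqrt\kappa+{\rm dist}(\omega,\partial I).
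$$

We claim that

$$
\left|\,|A|-\sqrt{\frac{2\pi}{\alpha_\omega}}\,\mathbf 1_I\right|\lesssim\frac1d+r,\qquad
r=\begin{cases}\beta L+\dfrac{\ln(2+T)}{\kappa T},&\omega\in I,\\[6pt] \beta\ln(1+\kappa t/d),&\omega\notin I.\end{cases}\tag{A6}
$$

First consider the contribution $\int_0^te^{-i\psi}(e^{-i\Phi_2}-1)\,ds$ to $A$. The region $|s-s_\omega|\le\kappa^{-1/2}$ gives $O(\beta\sqrt\kappa)$. For $\omega\notin I$ this region is present only when $d\lesssim\sqrt\kappa$.

Elsewhere we integrate by parts. Since $\dot\psi$ is monotonic, Eq. (A5) bounds the result by a constant times $\kappa\beta\sum_J\sup_J|\dot\psi|^{-1}$, summed over windows covering the region. This is $O(\beta L)$ for $\omega\in I$ and $O(1/d+r)$ otherwise.

It remains to estimate $\int_0^te^{-i\psi}ds$. By van der Corput's lemma [21], the integral over any interval is $\lesssim\min(\kappa^{-1/2},1/\min|\dot\psi|)$. It is therefore $O(1/d)$ for $\omega\notin I$. For $\omega\in I$ it differs by $O(1/d)$ from the integral over the whole line.

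In the whole-line integral, substitute $\psi-\psi(s_\omega)=\alpha_\omega x^2/2$. The Jacobian $y=ds/dx=\alpha_\omega x/\dot\psi$ obeys

$$
x\frac{dy}{dx}=y\left(1-\frac{y^2\ddot\psi}{\alpha_\omega}\right).
$$

By Eqs. (8) and (A5), $\ddot\psi/\alpha_\omega-1=O(m)$, where $m(x)=\beta+\min(1,|x|/T)$. Integrating from $s_\omega$ gives $y-1=O(m)$, and hence $x\,dy/dx=O(m)$. We estimate directly for $|x|\le\kappa^{-1/2}$ and integrate by parts outside, obtaining

$$
\left|\int e^{-i\alpha_\omega x^2/2}(y-1)\,dx\right|
\lesssim\frac{m(\kappa^{-1/2})}{\sqrt\kappa}+\int_{\kappa^{-1/2}}^\infty\frac{m\,dx}{\kappa x^2}
\lesssim\frac\beta{\sqrt\kappa}+\frac{\ln(2+T)}{\kappa T}.
$$

The remaining Fresnel integral has modulus $\sqrt{2\pi/\alpha_\omega}$. This proves Eq. (A6).

Since $\kappa T\ge1$, Eq. (A6) implies $|A|\le C_1\kappa^{-1/2}+C_2\Lambda B$, with $C_1$ and $C_2$ independent of $B$ and $n$. Take $B=2C_1\kappa^{-1/2}$. Choose $c\le1/(2C_2)$ small enough that $\beta\le2C_1c$ meets the smallness conditions above. The induction then closes, and Eq. (A6) holds for all $t\le T$.

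**5. Summation.** Write $|A|^2=2\pi\mathbf 1_I/\alpha_\omega+Q$. By Eq. (A6), $|Q|\lesssim\kappa^{-1/2}(1/d+r)$ on $I$, and $|Q|\lesssim d^{-2}+r^2$ outside $I$. We sum over unit intervals, using $|I|\lesssim\kappa t$, $\beta\lesssim\varepsilon\kappa^{-1/2}$ and $\sum_{j\ge1}\ln^2(1+\kappa t/j)\lesssim\kappa t$. The result is

$$
\sum_{j\in\mathbb Z}\sup_{[j,j+1]}|Q|\lesssim\kappa^{-1/2}L+\Lambda t .\tag{A7}
$$

The weight $1/\alpha_\omega$ has size and total variation $O(1/\kappa)$ on $I$. Integration by parts with Eqs. (6) and (A2) shows that it contributes $O(1/\kappa)$ to ${\rm Re}\,G$ and $O(\ell/\kappa)$ to ${\rm Im}\,G$. The contribution of $Q$ is bounded by Eq. (A7) and the unit-interval bounds on $W$ and $|Y|$. Therefore

$$
|{\rm Re}\,G|+\ell^{-1}|{\rm Im}\,G|\lesssim\kappa^{-1/2}L+\Lambda t .
$$

Finally, integrating $\Delta t={\rm Re}\int\gamma\,dG$ by parts and using Eq. (8) gives $|\Delta t|\lesssim\varepsilon(\kappa^{-1/2}L+\Lambda t)=\Lambda(\kappa^{-1/2}+\varepsilon t)$. Restoring $\tau$ yields Eq. (10). ∎
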